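\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Subgroups that force an uncountable profinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Can a subgroup prevent a group from being recognised by its finite quotients?
Let $G$ be a finitely generated residually finite (f.g.r.f.) group. Its
\emph{genus} \cite{GZ} consists of the isomorphism classes of f.g.r.f.\ groups
whose profinite completion is isomorphic to $\widehat{G}$, and $G$ is
\emph{profinitely rigid} if there is only one such class. Pickel showed that
nilpotent groups have finite genus \cite{P1} and that metabelian groups need
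not \cite{P2}. The genus of a virtually metabelian group is always countable,
because there are only countably many finitely generated groups of this kind
\cite{H}.

Uncountable genera were found by Pyber \cite{P}, by Nekrashevych \cite{N}, and
by Nikolov and Segal \cite{NS}, whose examples include soluble groups of
derived length $4$; they ask whether length $3$ is possible. Closest to the
present work is a theorem of Kionke and Schesler \cite{KS}, who embed one
branch group in uncountably many others without changing its completion. In
each case a family of groups is built for the purpose. As for finiteness
conditions, Bridson, Reid and Spitler \cite{BRS} found finitely presented
groups of countably infinite genus, and Vankov \cite{V} has recently found
uncountably many groups of type $FP$ with one completion. We know of no earlier
finitely presented group of uncountable genus.

We show that a single subgroup can make the genus uncountable, whatever the
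rest of the group looks like. \emph{Every f.g.r.f.\ group that contains the
locally finite metabelian group $C_{3}\wr(C_{2}\times C_{2}\times\cdots)$ has
genus of cardinality $2^{\aleph_{0}}$} (Theorem \ref{main}; direct and wreath
products of discrete groups are restricted). In particular, there are
f.g.r.f.\ groups that cannot be embedded in any profinitely rigid group.

We then construct a \emph{finitely presented soluble group of derived length
$3$ with uncountable genus} (Theorem \ref{fp}). This answers the question of
Nikolov and Segal, even for finitely presented groups. We also show that in the
varieties $\mathfrak{A}_{q}\mathfrak{A}_{p}\mathfrak{A}$, for distinct primes
$p$ and $q$, the genus is uncountable unless the group is virtually metabelian
(Theorem \ref{dich}).

The last section treats groups with a subgroup of branch type. Both kinds of
example in \cite{NS} turn out to be covered by the same criterion.

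\section{Grothendieck extensions}

Let $G$ be an f.g.r.f.\ group. Fix normal subgroups $N_{1}\geq N_{2}\geq\cdots$
of finite index in $G$ such that every subgroup of finite index contains one of
them. By a \emph{Grothendieck extension} of $G$ we mean a finitely generated
group $\Delta$ with $G\leq\Delta\leq\widehat{G}$ such that the natural map
$\widehat{\Delta}\rightarrow\widehat{G}$ is an isomorphism; see \cite{JL} for
background. The condition says that each homomorphism $\phi$ from $\Delta$ to a
finite group agrees on $\Delta$ with the continuous extension of $\phi|_{G}$ to
$\widehat{G}$.

An abelian subgroup of $G$ will be written additively, as a right module for
its normaliser. Everything rests on

\begin{proposition}
\label{key}Let $M$ be an abelian subgroup of $G$, with normaliser $E$. Suppose
that for each $n\geq1$ there are a non-zero element $y_{n}\in M$, and an
element $r_{n}$ of the group ring $\Z[E\cap N_{n}]$ with coefficient sum $1$,
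such that
\[
y_{k}r_{n}=0\quad\text{whenever }k\geq n.
\]
Then $G$ has $2^{\aleph_{0}}$ Grothendieck extensions.
\end{proposition}

These extensions lie in $2^{\aleph_{0}}$ isomorphism classes, by a counting
argument like that of \cite{NS}. Indeed, an isomorphism $\theta:\Delta^{\prime
}\rightarrow\Delta$ between two Grothendieck extensions extends to a continuous
automorphism $\widehat{\theta}$ of $\widehat{G}$. This automorphism, and with
it $\Delta^{\prime}=\widehat{\theta}^{-1}(\Delta)$, is determined by the
homomorphism $\theta|_{G}:G\rightarrow\Delta$. For given $\Delta$ there are
only countably many such homomorphisms. So \emph{a group with $2^{\aleph_{0}}$
Grothendieck extensions has genus of cardinality $2^{\aleph_{0}}$}. From this
we shall obtain

\begin{theorem}
\label{main}An f.g.r.f.\ group has genus of cardinality $2^{\aleph_{0}}$ if it
has a subgroup isomorphic to one of the following:

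\emph{(i)} $C_{q}\wr B$, where $q$ is a prime and $B$ is an infinite abelian
torsion group with no element of order $q$;

\emph{(ii)} the torsion-free group $\Z[B/B^{6}]\rtimes B$, where $B$ is free
abelian of infinite rank;

\emph{(iii)} a direct product of infinitely many alternating groups of distinct degrees.
\end{theorem}

If $A$ is abelian and both $A$ and $H$ are residually finite, then so is $A\wr
H$ \cite{G}. Part (i) therefore gives

\begin{corollary}
For distinct primes $p$ and $q$, the group $C_{q}\wr(C_{p}\wr C_{\infty})$ is
an f.g.r.f.\ soluble group of derived length $3$ that cannot be embedded in any
f.g.r.f.\ group of countable genus.
\end{corollary}

The extensions are obtained by adjoining to $G$ a single infinite sum. This
element plays the part of the directed automorphisms in \cite{S} and \cite{KS}.

\medskip

\begin{proof}[Proof of Proposition \ref{key}]
Since $r_{n}-1$ lies in the augmentation ideal of $\Z[E\cap N_{n}]$, we have
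$y_{k}=y_{k}(1-r_{n})\in N_{n}$ for $k\geq n$. The hypothesis is preserved on
passing to a subsequence of the triples $(N_{n},y_{n},r_{n})$, so we may assume
that $y_{n}\notin N_{n+1}$ for all $n$.

For each set $J$ of positive integers, the series
\[
y_{J}=\sum_{k\in J}y_{k}
\]
converges in the closure $\overline{M}$ of $M$ in $\widehat{G}$. If $n$ is the
least integer that lies in exactly one of $J$ and $J^{\prime}$, then
$y_{J}-y_{J^{\prime}}\equiv\pm y_{n}$ modulo $\overline{N_{n+1}}$. Hence the
elements $y_{J}$ are distinct. The groups $\Delta_{J}=\langle G,y_{J}\rangle$
are countable, so there are $2^{\aleph_{0}}$ different ones.

Let $\phi$ be a homomorphism from $\Delta_{J}$ to a finite group, and choose
$n$ with $N_{n}\leq\ker\phi$. The tail
\[
t=\sum_{k\in J,\ k\geq n}y_{k}
\]
differs from $y_{J}$ by an element of $M$, so $\Delta_{J}=\langle G,t\rangle$.
By continuity, $tr_{n}=0$. In multiplicative terms, a product of $N_{n}
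$-conjugates of $t^{\pm1}$, with exponent sum $1$, is equal to the identity.
Applying $\phi$ gives $\phi(t)=1$. The continuous extension of $\phi|_{G}$ also
kills $t$, because $t\in\overline{N_{n}}$. The two maps thus agree on
$\Delta_{J}$.
\end{proof}

The following special case is the one that we use most.

\begin{lemma}
\label{coprime}Let $M$ be an abelian subgroup of $G$ of prime exponent $q$.
Suppose that elements $b_{n}\in N_{n}$ $(n\geq1)$ normalise $M$, and induce on
it commuting automorphisms of finite orders prime to $q$. If
\[
M(b_{1}-1)\cdots(b_{n}-1)\neq0
\]
for every $n$, then $G$ has $2^{\aleph_{0}}$ Grothendieck extensions.
\end{lemma}

\begin{proof}
Let $b_{n}$ act with order $p_{n}$, and choose integers with $\alpha_{n}
p_{n}+\beta_{n}q=1$. Take any non-zero $y_{n}\in M(b_{1}-1)\cdots(b_{n}-1)$,
and apply Proposition \ref{key} with
\[
r_{n}=\alpha_{n}(1+b_{n}+\cdots+b_{n}^{p_{n}-1})+\beta_{n}q.
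\]
For $k\geq n$ we have $y_{k}\in M(b_{n}-1)$, so $y_{k}r_{n}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $M\cong\F_{q}B$ be the base group. Given $b_{1},\ldots,b_{n-1}\in B$,
choose $m\geq n$ so that $N_{m}$ meets the finite group $\langle b_{1}
,\ldots,b_{n-1}\rangle$ trivially, and choose $1\neq b_{n}\in B\cap N_{m}$. The
$2^{n}$ terms in the expansion of $(b_{1}-1)\cdots(b_{n}-1)$ involve distinct
elements of $B$, so this product is non-zero in $\F_{q}B$. Lemma \ref{coprime} applies.

(ii) Put $M=\Z[B/B^{6}]$. The image of $B\cap N_{n}$ in $B/B^{6}$ has finite
index, so it contains infinitely many elements of each of the orders $2$ and
$3$. We can therefore choose $b_{n}\in B\cap N_{n}$ so that the images of
$b_{1},\ldots,b_{n}$ generate a copy of $C_{6}^{n}$ for each $n$. Write
$T^{6}-1=(T^{2}-T+1)\Psi(T)$. Proposition \ref{key} applies with
\[
r_{n}=b_{n}^{2}-b_{n}+1,\qquad y_{n}=\Psi(b_{1})\cdots\Psi(b_{n})\in M;
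\]
here $y_{n}\neq0$ because $\Psi$ has degree less than $6$.

(iii) We may assume that the degrees are at least $5$. Let $K\leq G$ be the
direct product and $P$ the corresponding Cartesian product. A homomorphism from
$K$ to a finite group kills almost all the factors, so the inclusion of $K$
extends to a continuous homomorphism $P\rightarrow\widehat{G}$. This is
injective, since it kills no factor, and we identify $P$ with its image.

Kassabov and Nikolov \cite[Theorem 1.4]{KN} prove that $P$ contains a
\emph{frame}: a finitely generated subgroup $F\geq K$ such that $\widehat
{F}\rightarrow P$ is an isomorphism. For $g\in P$ the conjugate $F^{g}$ is
again a frame. Let $\phi$ be a homomorphism from $\langle G,F^{g}\rangle$ to a
finite group. Its restriction to $F^{g}$ extends continuously to $P$. This
extension agrees with the continuous extension of $\phi|_{G}$ on the dense
subgroup $K$, and hence on $F^{g}$. So $\langle G,F^{g}\rangle$ is a
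Grothendieck extension of $G$.

Since $K$ is not finitely generated, some element of $F$ has infinitely many
non-trivial coordinates. It has $2^{\aleph_{0}}$ conjugates in $P$, so we
obtain $2^{\aleph_{0}}$ different extensions.
\end{proof}

Part (iii) applies to Pyber's groups, and part (i) to the soluble groups of
Nikolov and Segal. For the latter, in the notation of \cite{NS}, take $p_{i}$
odd and let $B$ be a complement to $\langle H_{\lambda,i},c_{i+1}\rangle$ in
$V$. Then $\mathbf{u}_{\lambda}p_{1}\cdots p_{i-1}(c_{i+1}-1)$ generates a free
$\F_{p_{i}}B$-module.

\section{Soluble groups}

Our aim now is to satisfy the hypothesis of Theorem \ref{main} with finitely
many relations.

\begin{proposition}
\label{exists}There is a finitely presented residually finite soluble group of
derived length at most $3$ that contains $C_{11}\wr B$, where $B$ is an
infinite elementary abelian $5$-group.
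\end{proposition}

Such a group has uncountable genus, so it is not metabelian. This yields

\begin{theorem}
\label{fp}There is a finitely presented residually finite soluble group $G$ of
derived length $3$ that has the same profinite completion as $2^{\aleph_{0}}$
pairwise non-isomorphic f.g.r.f.\ groups. Every f.g.r.f.\ group containing $G$
also has genus of cardinality $2^{\aleph_{0}}$.
\end{theorem}

The construction starts from the device of Baumslag \cite{B} and Remeslennikov
for presenting metabelian groups, which is to invert several polynomials.
Finitely presented residually finite groups of derived length $3$, of a
different kind, appear in \cite{KMS}. Here the extra ingredient is a group of
quadratic functions, which propagates the commutator relations in the bottom layer.

Put $d_{0}=1$ and $d_{i}=x-i\in\F_{5}[x]$ for $i=1,\ldots,4$, and let
\[
A=\F_{5}[x,d_{1}^{-1},\ldots,d_{4}^{-1}],\qquad D=\langle d_{1},\ldots
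,d_{4}\rangle\cong\Z^{4}.
\]
The group $D$ acts on $A$ by multiplication. Let $X$ be the dual of the
$\F_{5}$-vector space $A$, and regard the elements of $A$ as functions on $X$.
Products of \emph{functions} will be taken pointwise; they are not products in
the ring $A$. Fix an element $\zeta$ of order $5$ in $\F_{11}^{\ast}$. For a
subspace $V$ of $A$, define additive groups of functions on $X$ by
\begin{align*}
U_{V}  &  =\text{the }\F_{5}\text{-span of the functions }1,\ v,\ vw\quad
(v,w\in V),\\
M_{V}  &  =\text{the }\F_{11}\text{-span of the functions }\zeta^{v}\quad(v\in
V).
\end{align*}
The $\zeta^{v}$ are distinct characters of $X$, so they form a basis of $M_{V}
$. If $V$ has a finite basis $v_{1},\ldots,v_{n}$, then $M_{V}$ consists of all
$\F_{11}$-valued functions of $v_{1},\ldots,v_{n}$. So for any $V$ we may let
$u\in U_{V}$ act on $M_{V}$ as multiplication by $\zeta^{u}$, and form
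\[
K_{V}=M_{V}\rtimes U_{V}.
\]
This group is finite when $V$ is. The action of $D$ on $A$ induces actions on
$X$ and on $K_{A}$, with $d(K_{V})=K_{dV}$. Our group is
\[
G=K_{A}\rtimes D,\qquad\text{where }dgd^{-1}=d(g)\text{ for }d\in D,\ g\in
K_{A}.
\]
It has derived length at most $3$. The subgroup $A$ of $U_{A}$ permutes the
basis of $M_{A}$ regularly, so $G$ contains $M_{A}\rtimes A\cong C_{11}\wr A$.

To see that $G$ is residually finite, let $V\leq A$ be finite and choose $k$
with $V\cap x^{k}A=0$. The annihilator $X_{k}$ of $x^{k}A$ in $X$ is finite and
$D$-invariant, and it maps onto the dual of $V$. Restricting functions to
$X_{k}$ gives a homomorphism from $G$ to a semidirect product of a finite group
by $D$, and this homomorphism is injective on the subset $K_{V}D$. The image is
finitely generated and virtually abelian, hence residually finite. Every
element of $G$ lies in some $K_{V}D$, so $G$ is residually finite too.

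Finite presentability depends on the next lemma.

\begin{lemma}
\label{glue}Let $V\leq A$ have basis $v_{1},\ldots,v_{n}$, where $n\geq5$. For
$j=1,\ldots,5$ let $V^{j}$ be the span of the $v_{i}$ with $i\neq j$, and let
$\phi_{j}$ be a homomorphism from $K_{V^{j}}$ to a group $\Gamma$. Suppose that
$\phi_{j}$ and $\phi_{k}$ agree on $K_{V^{j}\cap V^{k}}$ for all $j$ and $k$.
Then the $\phi_{j}$ have a common extension to a homomorphism $K_{V}
\rightarrow\Gamma$.
\end{lemma}

\begin{proof}
The monomials of degree at most $2$ in the $v_{i}$ form a basis of $U_{V}$. Any
two of them involve at most four variables, so they lie together in some
$U_{V^{j}}$. Hence the $\phi_{j}$ define a homomorphism $U_{V}\rightarrow
\Gamma$. For $g\in\Gamma$ and $u\in U_{V}$, write $g[u]$ for the conjugate of
$g$ by the image of $u$. Let $m\in\Gamma$ be the common image of the constant
function $1\in M_{0}$. The main task is to show that the elements $m[v]$, $v\in
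V$, commute.

Put $c=v_{1}$. For $P=(P_{2},\ldots,P_{n})\in\F_{5}^{n-1}$, let $e_{P}$ be the
image under $\phi_{1}$ of the indicator function of the condition
$(v_{2},\ldots,v_{n})=P$. The $e_{P}$ commute, have order dividing $11$, and
have product $m$. Also
\begin{equation}
e_{P}[u]=e_{P}^{\,\zeta^{u(P)}}\qquad(u\in U_{V^{1}}), \label{scalar}
\end{equation}
where exponents are read modulo $11$. We claim that
\begin{equation}
e_{P}[\ell c]=e_{P}[\ell(P)c] \label{control}
\end{equation}
for every affine function $\ell$ of $v_{2},\ldots,v_{n}$.

It suffices to show that $w=(v_{i}-P_{i})c$ fixes $e_{P}$ for each $i\geq2$.
Choose $j\in\{2,3\}$ with $j\neq i$, and let $f$ be the indicator function of
the condition $v_{i}=P_{i}$. Then $f\in M_{V^{1}\cap V^{j}}$, $w\in U_{V^{j}}$
and $\zeta^{w}f=f$. So $w$ fixes $\phi_{j}(f)=\phi_{1}(f)$. The indicator
function of $P$ is a linear combination of the functions $\zeta^{v}f$ with
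$v\in V^{1}$, so $e_{P}$ is a product of conjugates $\phi_{1}(f)[v]$. As
$U_{V}$ is abelian, $w$ fixes each of these. This proves (\ref{control}).

Let $E_{P}=\langle e_{P}[\lambda c]\mid\lambda\in\F_{5}\rangle$. Given $P\neq
P^{\prime}$ and $\lambda,\lambda^{\prime}\in\F_{5}$, choose an affine $\ell$
with $\ell(P)=\lambda$ and $\ell(P^{\prime})=\lambda^{\prime}$. Conjugating the
relation $[e_{P},e_{P^{\prime}}]=1$ by $\ell c$ and using (\ref{control}), we
find that $e_{P}[\lambda c]$ commutes with $e_{P^{\prime}}[\lambda^{\prime}c]$.
Thus $E_{P}$ centralises $E_{P^{\prime}}$.

Next we show that each $E_{P}$ is abelian. Fix $\lambda$ and put
$z_{P}=[e_{P},e_{P}[\lambda c]]$. For $t\in\F_{5}$ let $P(t)=(t,P_{3}
,\ldots,P_{n})$. The element $h=\prod_{t}e_{P(t)}$ is the image of a function in
$M_{V^{1}\cap V^{2}}$, and $c\in V^{2}$. Hence $h$ and $h[\lambda c]$ both lie
in the abelian group $\phi_{2}(M_{V^{2}})$, and so
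\begin{equation}
\prod_{t}z_{P(t)}=[h,h[\lambda c]]=1. \label{line}
\end{equation}
This expresses $z_{P}$ as a product of elements that centralise $E_{P}$. So
$z_{P}$ is central in $E_{P}$, for every $P$, and consequently $z_{P}^{11}=1$.
Now conjugate (\ref{line}) by $\mu v_{2}$. By (\ref{scalar}), both entries of
the commutator $z_{P(t)}$ are raised to the power $\zeta^{\mu t}$, so
\[
\prod_{t}z_{P(t)}^{\,\zeta^{2\mu t}}=1\qquad(\mu\in\F_{5}).
\]
The Vandermonde matrix $(\zeta^{2\mu t})_{\mu,t}$ is invertible over $\F_{11}$,
whence $z_{P}=1$. Conjugating by multiples of $c$, we see that all the
generators of $E_{P}$ commute.

By (\ref{scalar}), each $m[v]$ with $v\in V$ lies in the abelian group
generated by the $E_{P}$, and it has order dividing $11$. So $\zeta^{v}\mapsto
m[v]$ extends to a homomorphism $\phi:M_{V}\rightarrow\Gamma$. This agrees with
$\phi_{j}$ on $M_{V^{j}}$, and $\phi(\zeta^{v}f)=\phi(f)[v]$ for $v\in V$ and
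$f\in M_{V}$. Finally, let $u\in U_{V}$ be a monomial. It lies in some
$U_{V^{j}}$, so $\phi(\zeta^{u})=m[u]$. Therefore
\[
\phi(\zeta^{u}\zeta^{v})=m[u][v]=m[v][u]=\phi(\zeta^{v})[u]\qquad(v\in V).
\]
Thus $\phi$ respects the action of $U_{V}$, and the two homomorphisms combine
to give one on $K_{V}$.
\end{proof}

Let $V_{n}\leq A$ be the space of polynomials of degree less than $n$, and put
$K_{n}=K_{V_{n}}$. For $n\geq4$, the five hyperplanes $d_{0}V_{n},\ldots
,d_{4}V_{n}$ of $V_{n+1}$ are the kernels of five independent linear forms:
the coefficient of $x^{n}$, and evaluation at $1,2,3,4$. So, for a suitable
basis of $V_{n+1}$, they are the subspaces $V^{1},\ldots,V^{5}$ of Lemma
\ref{glue}. Moreover
\begin{equation}
d_{i}V_{n}\cap d_{j}V_{n}=d_{i}d_{j}V_{n-1}\qquad(i\neq j). \label{meet}
\end{equation}

Define $\Gamma$ to be the free product of the finite group $K_{4}$ and $D$,
modulo the relations
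\[
d_{i}gd_{i}^{-1}=d_{i}(g)\qquad(g\in K_{3},\ 1\leq i\leq4).
\]
Then $\Gamma$ is finitely presented, and there is a natural homomorphism
$\pi:\Gamma\rightarrow G$. For $n\geq4$ the subgroups $d_{i}(K_{n})$ generate
$K_{n+1}$, since between them they contain $1\in M_{0}$ and all the monomials
in $U_{V_{n+1}}$. Also every element of $K_{A}$ has a $D$-conjugate in some
$K_{n}$. Hence $\pi$ is surjective.

To prove that $\pi$ is injective, we construct homomorphisms $\psi_{n}
:K_{n}\rightarrow\Gamma$ such that, for $n\geq4$,
\begin{equation}
\psi_{n}(d_{i}(g))=d_{i}\psi_{n-1}(g)d_{i}^{-1}\qquad(g\in K_{n-1},\ 0\leq
i\leq4). \label{equiv}
\end{equation}
Take $\psi_{3}$ and $\psi_{4}$ to be the natural maps. Given $\psi_{n}$, define
a homomorphism on each $d_{i}(K_{n})$ by $d_{i}(g)\mapsto d_{i}\psi_{n}
(g)d_{i}^{-1}$. By (\ref{equiv}), the $i$th and the $j$th of these both send
$d_{i}d_{j}(g)$, for $g\in K_{n-1}$, to
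\[
d_{i}d_{j}\,\psi_{n-1}(g)\,(d_{i}d_{j})^{-1}.
\]
In view of (\ref{meet}), Lemma \ref{glue} provides a common extension
$\psi_{n+1}$, and this satisfies (\ref{equiv}).

The case $i=0$ of (\ref{equiv}) shows that the $\psi_{n}$ define a homomorphism
$\psi$ on $K_{+}=\bigcup K_{n}$. The other cases show that $\psi(d(g))=d\psi
(g)d^{-1}$ for $g\in K_{+}$ and $d$ in the monoid $D_{+}$ generated by the
$d_{i}$. For $g\in K_{A}$ choose $d\in D_{+}$ with $d(g)\in K_{+}$, and set
$\psi(g)=d^{-1}\psi(d(g))d$. This is independent of $d$, and gives a
$D$-equivariant homomorphism $K_{A}\rightarrow\Gamma$. We obtain a homomorphism
$G\rightarrow\Gamma$ whose composite with $\pi$ fixes the generators of
$\Gamma$. So $\pi$ is an isomorphism, and Proposition \ref{exists} is proved.

\bigskip

Among groups with this layered structure, uncountable genus is the rule. Recall
that $G$ lies in the variety $\mathfrak{A}_{q}\mathfrak{A}_{p}\mathfrak{A}$ if
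it has normal subgroups $M\leq L$ such that $M$ is an elementary abelian
$q$-group, $L/M$ is an elementary abelian $p$-group, and $G/L$ is abelian.

\begin{theorem}
\label{dich}Let $p$ and $q$ be distinct primes and let $G\in\mathfrak{A}
_{q}\mathfrak{A}_{p}\mathfrak{A}$ be an f.g.r.f.\ group. The genus of $G$ is
countable if $G$ is virtually metabelian, and has cardinality $2^{\aleph_{0}}$ otherwise.
\end{theorem}

\begin{proof}
If $G$ is virtually metabelian then so is every group in its genus, and the
genus is countable. Suppose that it is not.

Put $B=L/M$ and $Q=G/L$. As $Q$ is finitely presented, $B$ is a finitely
generated $Q$-module. Let $R$ be the image of $\F_{q}B$ in $\mathrm{End}(M)$,
and let $Y$ be the set of characters $B\rightarrow\overline{\F}_{q}^{\,\ast}$
that extend to ring homomorphisms on $R$. Then $Y$ is a closed $Q$-invariant
subset of the compact dual group of $B$. Since $p\neq q$, the ring $R$ is a
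directed union of finite products of finite fields, so the members of $Y$
separate its elements.

If $Y$ were finite, $C=C_{L}(M)$ would have finite index in $L$. Commutators in
$C$ are central and have order dividing both $p$ and $q$, so $C$ is abelian.
Also $G/C$ would be finitely generated and finite-by-abelian, hence virtually
abelian. This contradicts our assumption, so $Y$ is infinite.

We claim that some $\chi\in Y$ has an infinite $Q$-orbit. This is a known fact
about subshifts (see \cite{MS}), and we include the argument. Let $z$ be a limit
point of $Y$. We may suppose that its stabiliser $Q_{0}$ has finite index in
$Q$. Give $Q_{0}$ a word metric, and let $S$ be a finite generating set for the
$Q_{0}$-module $B$. For $y\in Y$ put
\[
T(y)=\{g\in Q_{0}\mid y\text{ and }z\text{ agree on }S^{g}\},
\]
so that $T(y)=Q_{0}$ only for $y=z$. Take a sequence $y_{k}\neq z$ converging to
$z$, and translate each $y_{k}$ by an element of $Q_{0}$ so as to move a point
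of $Q_{0}\smallsetminus T(y_{k})$ of least length to $1$. Now $1\notin T(y_{k})$,
while $T(y_{k})$ contains the open ball of radius $|g_{k}|$ about some $g_{k}$,
with $|g_{k}|\rightarrow\infty$. Following a geodesic from $1$ to $g_{k}$, we
see that for each $\rho<|g_{k}|$ the set $T(y_{k})$ contains a closed ball of
radius $\rho$ whose centre has length $\rho+1$. Let $\chi$ be the limit of a
convergent subsequence of $(y_{k})$. Then $T(\chi)$ contains balls of every
radius but does not contain $1$. It is therefore not invariant under any
subgroup of finite index in $Q_{0}$, and the claim follows.

For each $n$, the character $\chi$ is non-trivial on the image of $L\cap N_{n}
$; otherwise $N_{n}$ would fix $\chi$, because $[L,N_{n}]\leq L\cap N_{n}$.
Choose $b_{n}\in L\cap N_{n}$ with $\chi(b_{n})\neq1$. Then $\chi$ does not
vanish on $(b_{1}-1)\cdots(b_{n}-1)$, so this element of $R$ is non-zero. Lemma
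\ref{coprime} completes the proof.
\end{proof}

\section{Branch groups}

Let $\mathcal{T}$ be a rooted tree in which every vertex has at least two
children, and let $H$ act faithfully on $\mathcal{T}$. The \emph{rigid
stabiliser} $\mathrm{Rist}_{H}(v)$ of a vertex $v$ consists of the elements of
$H$ that move only descendants of $v$. In the next result $H$ need not be
finitely generated, and no congruence subgroup property is assumed.

\begin{theorem}
\label{tree}Let $p$ and $q$ be distinct primes. Suppose that every rigid
stabiliser in $H$ contains an element of order $p$ and an element of order $q$.
Then every f.g.r.f.\ group $G$ containing $H$ has $2^{\aleph_{0}}$ Grothendieck
extensions, and so has genus of cardinality $2^{\aleph_{0}}$.
\end{theorem}

This applies to the branch groups of \cite{S} and \cite{NS}, whose rigid
stabilisers contain non-abelian finite simple groups.

\medskip

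\begin{proof}
Every vertex $v$ has infinitely many pairwise incomparable descendants. So
$\mathrm{Rist}_{H}(v)$ contains an infinite elementary abelian $p$-group, and
hence meets each $N_{n}$ in a subgroup containing an element of order $p$.

We choose elements $b_{n}\in H\cap N_{n}$ and vertices $v_{n}$ so that
$B_{n}=\langle b_{1},\ldots,b_{n}\rangle$ is elementary abelian of order $p^{n}$
and acts freely on the orbit of $v_{n}$. Let $v_{0}$ be the root and $B_{0}=1$.
At stage $n$, take $\beta\in\mathrm{Rist}_{H}(v_{n-1})\cap N_{n}$ of order $p$,
and put
\[
b_{n}=\prod_{g\in B_{n-1}}\beta^{g}.
\]
The factors have disjoint supports. Thus $b_{n}$ has order $p$, centralises
$B_{n-1}$, and acts as $\beta$ below $v_{n-1}$. Let $u$ be a vertex moved by
$\beta$. Then $B_{n}$ acts freely on the orbit of $u$. Let $v_{n}$ and $w_{n}$
be two children of $u$; their $B_{n}$-orbits are free and disjoint.

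Now choose $\gamma_{n}\in\mathrm{Rist}_{H}(w_{n})$ of order $q$. Its $B_{n}
$-conjugates generate a subgroup $M_{n}$ isomorphic to $\F_{q}B_{n}$ as a
$B_{n}$-module. For $k>n$, both $b_{k}$ and $M_{k}$ are supported below the
$B_{n}$-orbit of $v_{n}$, so they centralise $M_{n}$. Hence $M=\langle
M_{1},M_{2},\ldots\rangle$ is abelian of exponent $q$ and is normalised by all
the $b_{n}$. Since $\gamma_{n}(b_{1}-1)\cdots(b_{n}-1)\neq0$, Lemma
\ref{coprime} applies.
\end{proof}

The second prime is really needed to produce so many extensions. The following
observation is modelled on Levine's algebraic closure of a group \cite{L}.

\begin{proposition}
If $\widehat{G}$ is a pro-$p$ group, then $G$ has only countably many
Grothendieck extensions.
\end{proposition}

\begin{proof}
Let $\Delta=\langle G,y_{1},\ldots,y_{k}\rangle$ be a Grothendieck extension.
As $G$ maps onto the finite group $\Delta/[\Delta,\Delta]\Delta^{p}$, the tuple
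$\mathbf{y}=(y_{1},\ldots,y_{k})$ satisfies a system of equations
\[
y_{i}=g_{i}w_{i}(\mathbf{y})\qquad(1\leq i\leq k),
\]
where $g_{i}\in G$ and $w_{i}$ is a product of commutators and $p$th powers of
words in $\mathbf{y}$ and elements of $G$. If two solutions in $\widehat{G}$
agree modulo one term of the lower $p$-central series, then the equations show
that they agree modulo the next. So the system determines $\mathbf{y}$, and
there are only countably many systems.
\end{proof}

For example, the first Grigorchuk group is a $2$-group with involutions in all
its rigid stabilisers, and it has only countably many Grothendieck extensions.
The same holds for the groups of \cite{N}, so their uncountable genus has a
different source. We do not know whether a group with pro-$p$ completion can
force uncountable genus on every f.g.r.f.\ group that contains it.

\end{document}
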